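\documentclass[notitlepage,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\def\d{\partial}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}

\begin{document}
\title[Euler equations without bounds on the density]
{Well-posedness of the incompressible density-dependent Euler equations without upper or lower bound on the density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the density-dependent Euler equations in $\R^N$, locally in time, for densities that need be neither bounded nor bounded away from zero. We assume that $\nabla\log\rho_0\in B^{s-1}_{p,r}$ and $u_0\in L^2\cap B^s_{p,r}$, where $B^s_{p,r}$ is any Besov space with $1<p\le\infty$ that embeds in the Lipschitz class. No symmetry, smallness or behavior at infinity is imposed on the density, and the existence time does not depend on the density ratio. Solutions with finite energy are unique. We also show that the statement becomes false if $L^2$ is replaced by $L^q$ for any $q>2$.

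The main tool is a quadratic estimate for the operator $\div(\rho^{-1}\nabla\,\cdot)$, whose constant depends only on the dimension and on $\|\nabla\log\rho\|_{L^\infty}$.
\end{abstract}

\maketitle

An inviscid incompressible fluid that fills $\R^N$, $N\ge2$, with density $\rho>0$, velocity $u$ and pressure $\Pi$, and that is driven by a body force $f$, obeys the \emph{density-dependent Euler equations}
\begin{equation}\label{eq:E}
\left\{\begin{array}{l}
\d_t\rho+u\cdot\nabla\rho=0,\\[.5ex]
\rho(\d_tu+u\cdot\nabla u)+\nabla\Pi=\rho f,\\[.5ex]
\div u=0.
\end{array}\right.
\end{equation}
Its kinetic energy formally satisfies
\begin{equation}\label{eq:energy}
\|(\sqrt\rho\,u)(t)\|_{L^2}^2=\|\sqrt{\rho_0}\,u_0\|_{L^2}^2+2\int_0^t\!\!\int\rho f\cdot u\,dx\,dt'.
\end{equation}

The local theory of \eqref{eq:E} was developed by H.~Beir\~ao da Veiga and A.~Valli \cite{BV} in bounded domains, and by S.~Itoh \cite{Itoh} and D.~Chae and J.~Lee \cite{CL} in the whole space. R.~Danchin \cite{D} proved well-posedness for $u_0\in L^2\cap B^s_{p,r}$ and $\nabla\rho_0\in B^{s-1}_{p,r}$, whenever $1<p<\infty$ and $B^s_{p,r}$ consists of Lipschitz functions. The case $p=\infty$ is due to R.~Danchin and F.~Fanelli \cite{DF}. More recently, L.~Ferreira and D.~Machado \cite{FM} treated nearly constant densities in Besov--Herz spaces, and I.~Suleiman \cite{Sul} treated symmetric planar flows with growing velocity. To our knowledge, the available results on classical solutions in $\R^N$ all require
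\begin{equation}\label{eq:bounds}
0<\inf\rho_0\le\sup\rho_0<\infty.
\end{equation}
This excludes every fluid of finite total mass, as well as exponentially stratified fluids. Our purpose is to remove \eqref{eq:bounds} from the main theorems of \cite{D,DF}.

\smallbreak
Condition \eqref{eq:bounds} comes from the pressure. The field $G:=\rho^{-1}\nabla\Pi$ satisfies
\begin{equation}\label{eq:G}
\div G=\div(f-u\cdot\nabla u),\qquad\curl G=-\nabla\log\rho\wedge G.
\end{equation}
Its local regularity therefore involves only $\nabla\log\rho$. Its size, however, is usually obtained from the energy estimate for $\|\sqrt\rho\,G\|_{L^2}$, which says little where $\rho$ is small. The difficulty is real. Heavy regions act as walls and light regions as pipes, so a slow motion spread over a large set may be funneled into a fast jet.

It helps to view $G$ as an electric current in a medium of resistivity $\rho$. In a resistor network, the current in an edge never exceeds the total injected current, whatever the resistances (see \cite{LP}). Here the injected current is of the order of $\int|u|^2\,dx$, which suggests that $G$ is bounded at time $0$ if $u_0\in L^2$. But a current running through a long pipe has no uniform $L^2$ bound, so this argument cannot be iterated. We need a class of fields that contains such currents and is stable under the quadratic map $u\mapsto G$. Related resistance-independent estimates are known for finite networks \cite{SRS}, but they deteriorate with the size of the network.

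We define such a class by a trace inequality relative to a positive potential, as K.~Hansson, V.~Maz'ya and I.~Verbitsky \cite{HMV} did with the Newtonian capacity for Riccati equations. Its stability follows from a monotonicity formula for two potentials, in which the level of one of them plays the role of time. The formula is modeled on the interaction functionals of J.~Glimm \cite{Glimm} and J.-M.~Bony \cite{Bony} for evolution problems in one space dimension.

\smallbreak
The results are stated in Section \ref{s:results}, and the known facts that we use are listed in Section \ref{s:tools}. Section \ref{s:elliptic} contains the elliptic estimates. Sections \ref{s:proof} and \ref{s:sharp} prove the two theorems. Two technical lemmas are proved in the appendix.

\medbreak\noindent\emph{Notation.}
We write $\theta:=\log\rho$, and $\alpha\wedge\beta:=\min(\alpha,\beta)$ for scalars. The ball of center $x$ and radius $\lambda$ is $B_\lambda(x)$, and
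$$\cA_\lambda w(x):=\|w\|_{L^2(B_\lambda(x))}.$$
We denote by $\cM$ the Hardy--Littlewood maximal operator and by $\cP$ the Leray projector, and we set $\cQ:={\rm Id}-\cP$. The symbol $\cC_w$ refers to bounded, weakly-$*$ continuous functions of time. Measurability of Besov-valued functions is also meant in the weak-$*$ sense.

\section{Main results}\label{s:results}

As in \cite{D}, the regularity indices are subject to
$$s>1+N/p,\qquad\hbox{or}\qquad s=1+N/p\ \hbox{ and }\ r=1.\leqno(C)$$
On the force we impose
$$\div f=\div f^\flat\quad\hbox{with}\quad|f^\flat(t,x)|\le g(x)\ \hbox{ for some }\ g\in L^1\cap L^2.\leqno(F)$$
This holds with $g=0$ for every divergence-free force. Finally, $\cH(\rho_0)$ denotes the closure of $\nabla\cC_c^\infty(\R^N)$ in $L^2(dx/\rho_0)$.

\begin{thm}\label{th:main}
Let $(s,p,r)$ satisfy $(C)$, with $1<p\le\infty$ and $1\le r\le\infty$. Let $\rho_0$ be a positive continuous function with $\nabla\log\rho_0\in B^{s-1}_{p,r}$, and let $u_0\in L^2\cap B^s_{p,r}$ be divergence-free. Let $f\in L^1([-T_0,T_0];B^s_{p,r})\cap\cC([-T_0,T_0];L^2)$ satisfy $(F)$. Let $M_0$ be an upper bound for
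$$\|\nabla\log\rho_0\|_{B^0_{\infty,1}}+\|u_0\|_{L^2\cap B^1_{\infty,1}}+\|f\|_{L^1(L^2\cap B^1_{\infty,1})}+\|g\|_{L^1\cap L^2}.$$
Then there is $T\in(0,T_0]$, depending only on $N$, $T_0$ and $M_0$, such that \eqref{eq:E} has a solution on $[-T,T]\times\R^N$ with data $(\rho_0,u_0)$ and
\begin{itemize}
\item $\log(\rho/\rho_0)$ and $u$ in $\cC_w([-T,T];B^s_{p,r})$, with strong continuity if $r<\infty$;
\item $\rho^{-1}\nabla\Pi$ in $L^1([-T,T];B^s_{p,r})$, and in $L^\infty([-T,T];B^s_{p,r})$ if $f=0$.
\end{itemize}

Assume in addition that
\begin{equation}\label{eq:finite}
\sqrt{\rho_0}\,u_0\in L^2\quad\hbox{and}\quad\sqrt{\rho_0}\,f\in L^1([-T_0,T_0];L^2),
\end{equation}
as is the case when $\rho_0$ is bounded. Then there is exactly one such solution with $\sqrt{\rho_0}\,u\in\cC([-T,T];L^2)$ and $\nabla\Pi\in L^1([-T,T];\cH(\rho_0))$. It satisfies \eqref{eq:energy}.

If \eqref{eq:finite} holds and $\inf\rho_0>0$, then all these conclusions are true without $(F)$, for some $T>0$ depending on the data.
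\end{thm}

Let us comment on this statement.
\begin{itemize}
\item Under \eqref{eq:bounds}, the hypothesis on $\rho_0$ is equivalent to $\nabla\rho_0\in B^{s-1}_{p,r}$. Thus Theorem \ref{th:main} covers all the data of \cite[Theorem 1]{D} and \cite[Theorem 1]{DF}.
\item New densities are allowed as soon as $p\ge N$. Examples are $(1+|x|^2)^\gamma$ for any $\gamma\in\R$ if $p>N$, and $e^{\pm\sqrt{1+|x|^2}}$ or $e^{-x_N}$ if $p=\infty$. The density may also oscillate between arbitrarily small and arbitrarily large values.
\item Even under \eqref{eq:bounds}, it appears to be new that $T$ does not depend on $\sup\rho_0/\inf\rho_0$.
\item The requirement $\nabla\Pi\in\cH(\rho_0)$ says that no pressure difference is applied at infinity. If $\rho_0$ is bounded, it is equivalent to $\nabla\Pi/\sqrt{\rho_0}\in L^2$ (Lemma \ref{l:H}).
\end{itemize}

Our second result shows that the exponent $2$ in Theorem \ref{th:main} is optimal, and that $(F)$ cannot be dropped in general.

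\begin{thm}\label{th:sharp}
Let $2<q<\infty$. There exist $p_0\in[q,\infty)$, a function $\rho_0$ with values in $(0,1]$, a divergence-free field $v_0$ and a time-independent field $f_0$ such that
$$\nabla\log\rho_0\in W^{l,p},\qquad v_0\in W^{l,q},\qquad\sqrt{\rho_0}\,v_0\in L^2,\qquad f_0\in H^l$$
for all integers $l\ge0$ and all $p\in[p_0,\infty]$, and such that the following holds. If $(u_0,f)=(v_0,0)$ or $(u_0,f)=(0,f_0)$, then for no $T>0$ does \eqref{eq:E} have a solution on $[0,T]\times\R^N$ with data $(\rho_0,u_0)$, with $\rho$ continuous and with $u$ bounded and Lipschitz in $(t,x)$.
\end{thm}

We do not determine the best $q$ for a given finite $p$. Nor do we prove uniqueness when \eqref{eq:finite} fails.

\section{Tools}\label{s:tools}

We use the nonhomogeneous dyadic blocks $(\Delta_j)_{j\ge-1}$ and the Besov spaces of \cite[Chap.~2]{BCD}. Let $s\ge1$, $1\le p,r\le\infty$ and $\div u=0$. Bony's decomposition and Bernstein's inequalities give
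\begin{align}
\|bG\|_{B^{s-1}_{p,r}}&\le C\bigl(\|G\|_{L^\infty}\|b\|_{B^{s-1}_{p,r}}+\|b\|_{L^\infty}\|G\|_{B^{s-1/2}_{p,r}}\bigr),\label{eq:prod}\\
\|\div(u\cdot\nabla u)\|_{B^{s-1}_{p,r}}&\le C\|\nabla u\|_{L^\infty}\|u\|_{B^s_{p,r}},\label{eq:quad}\\
\|G\|_{B^s_{p,r}}&\le C\bigl(\|G\|_{B^{-N}_{p,\infty}}+\|\div G\|_{B^{s-1}_{p,r}}+\|\curl G\|_{B^{s-1}_{p,r}}\bigr).\label{eq:divcurl}
\end{align}
If $\d_tw+u\cdot\nabla w=S$, then the commutator estimate \cite[Lemma 2.100]{BCD} gives
\begin{multline}\label{eq:transport}
\|w(t)\|_{B^s_{p,r}}\le\|w(0)\|_{B^s_{p,r}}+\int_0^t\|S\|_{B^s_{p,r}}\,dt'\\
+C\int_0^t\bigl(\|\nabla u\|_{L^\infty}\|w\|_{B^s_{p,r}}+\|\nabla w\|_{L^\infty}\|u\|_{B^s_{p,r}}\bigr)dt'.
\end{multline}
Suppose that $(C)$ holds, $u\in L^\infty(B^s_{p,r})$, $w(0)\in B^s_{p,r}$ and $S\in L^1(B^s_{p,r})$. Then $w\in\cC_w(B^s_{p,r})$, with strong continuity if $r<\infty$ (see \cite[Chap.~3]{BCD}).

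Our approximate solutions are provided by Theorems 1 and 2 of \cite{D} if $p<\infty$, and by Theorems 1 and 2 of \cite{DF} if $p=\infty$.

\begin{prop}\label{p:known}
Let $(s,p,r)$, $u_0$ and $f$ be as in Theorem \ref{th:main}, without $(F)$. Assume \eqref{eq:bounds} and $\nabla\rho_0\in B^{s-1}_{p,r}$. Then \eqref{eq:E} has a unique local solution with $\rho^{\pm1}$ bounded and continuous, and
$$\nabla\rho\in\cC_w(B^{s-1}_{p,r}),\qquad u\in\cC^1(L^2)\cap\cC_w(B^s_{p,r}),\qquad\nabla\Pi\in\cC(L^2)\cap L^1(B^s_{p,r}).$$
It satisfies \eqref{eq:energy}, and it can be continued as long as $\|\nabla u\|_{L^\infty}+\|\nabla\Pi\|_{B^{s-1}_{p,r}}$ is integrable in time.
\end{prop}

For $p<2$, it is also assumed in \cite{D} that $\rho_0-\bar\rho\in L^{2p/(2-p)}$ for some constant $\bar\rho>0$. This is automatic, since Sobolev's inequality gives $\rho_0-\bar\rho\in L^{Np/(N-p)}\cap L^\infty$.

\smallbreak
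We shall also use the local theory of $L:=\div(a\nabla\,\cdot)$, where $a=1/\rho$ and $|\nabla\log\rho|\le\Lambda$ (see \cite[Chaps.~8 and 9]{GT}). Let $B=B_\lambda(x)$ and $B'=B_{\lambda'}(x)$ with $\lambda<\lambda'$. Let $z\in H^1(B')$, and let $c\ge0$ be a constant. If the conditions on the right hold in $B'$, then
\begin{align}
\|z\|_{L^1(B)}&\lesssim\inf\nolimits_Bz+\rho(x)c&&(z\ge0,\ Lz\le c),\label{eq:wH}\\
\sup\nolimits_Bz&\lesssim\inf\nolimits_Bz+\rho(x)c&&(z\ge0,\ |Lz|\le c),\label{eq:H}\\
\|z\|_{C^{1,3/4}(B)}&\lesssim\|z\|_{L^2(B')}+\rho(x)c&&(|Lz|\le c),\label{eq:grad}\\
\|z\|_{L^\infty\cap H^1(B)}&\lesssim\|z\|_{L^1(B')}+\rho(x)\|F\|_{L^\infty(B')}&&(Lz=\div F).\label{eq:loc}
\end{align}
Moreover, the solution $e\in H^1_0(B)$ of $-Le=1$ satisfies $0\le e\lesssim\rho(x)$. Dividing $L$ by $a(x)$, we see that the constants depend only on $N,\Lambda,\lambda,\lambda'$. The weak Harnack inequality \eqref{eq:wH} uses only a bound for the oscillation of $\log\rho$ on $B'$, so it may be rescaled.

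\section{Elliptic estimates}\label{s:elliptic}

In this section $\rho=1/a$ is a function of $x$ with $|\nabla\log\rho|\le\Lambda$, where $\Lambda\ge1$. We assume that $\rho$ and $a$ are bounded, but only to justify the computations. Let
$$\cD:=\{z\in L^2_{loc}:\nabla z\in L^2\},\qquad\cD_b:=\cD\cap L^\infty,\qquad\cE(z,\psi):=\int a\nabla z\cdot\nabla\psi,$$
and $\cE(z):=\cE(z,z)$.

We call a ball $B_R(x_\star)$ \emph{admissible} if $R\ge1$ and $|\log(\rho/\rho(x_\star))|\le4\Lambda$ on $B_{4R}(x_\star)$. Every ball of radius $1$ is admissible. We fix an admissible ball $B_\star=B_R(x_\star)$, which will serve as a ground, and set
$$\chi:=|B_\star|^{-1}1_{B_\star},\qquad\tau:=\rho(x_\star)R^{2-N}.$$
We also fix a positive probability density $m$ with $|\nabla\log m|\le1$.

\emph{The implicit constants of this section depend only on $N$, $\Lambda$ and the radius $\lambda$, when one appears. They do not depend on $\inf\rho$, $\sup\rho$, $B_\star$ or $m$.} For instance, since $R\ge1$,
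\begin{equation}\label{eq:chi}
\rho(x)\|\chi\|_{L^\infty(B_\lambda(x))}\lesssim\tau\quad\hbox{for all }x.
\end{equation}

\subsection{Potentials}

Let $\varphi$ be a bounded, compactly supported probability density. By the Poincar\'e inequality and the Riesz theorem, there is $h\in\cD$, unique up to a constant, such that
\begin{equation}\label{eq:pot}
\cE(h,\psi)=\int(\varphi-\chi)\psi\quad\hbox{for all }\psi\in\cD.
\end{equation}
It is of class $\cC^1$. Testing with $(h-\max_{{\rm Supp}\,\varphi}h)_+$ and with $(\inf_{B_\star}h-h)_+$ shows that $h$ is bounded and that $\inf h=\inf_{B_\star}h$. We normalize $h$ by $\inf h=\tau$ and call it the \emph{potential of $\varphi$}. As $Lh\le\chi$, Inequality \eqref{eq:wH} at scale $R$ gives
\begin{equation}\label{eq:ground}
\int\chi h\lesssim\tau.
\end{equation}

For $z,\psi\in\cD$, put $\mu[z](\psi):=\cE(z,\psi)+\int\chi\psi$, so that $\mu[z](1)=1$. We say that $z\in\cD_b$ is \emph{excessive} if $\mu[z](\psi)\ge0$ for all nonnegative $\psi\in\cD_b$. Potentials are excessive.

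\begin{lem}\label{l:levels}
If $z$ is excessive, then so is $z\wedge\sigma$ for every $\sigma\in\R$. For all nonnegative $\psi\in\cD_b$ and all Borel functions $\Gamma\ge0$,
$$\int a|\nabla z|^2\,\Gamma(z)\,\psi\,dx\le\int_\R\Gamma(\sigma)\,\mu[z\wedge\sigma](\psi)\,d\sigma.$$
\end{lem}

\begin{proof}
Let $\alpha<\beta$, and let $P(y)$ be the length of $(\alpha,\beta)\cap(y,\infty)$. Then $0\le P\le\beta-\alpha$ and $P'=-1_{(\alpha,\beta)}$, so
\begin{align*}
\int_\alpha^\beta\mu[z\wedge\sigma](\psi)\,d\sigma&=\int aP(z)\nabla z\cdot\nabla\psi+(\beta-\alpha)\int\chi\psi\\
&\ge\mu[z]\bigl(P(z)\psi\bigr)+\int_{\{\alpha<z<\beta\}}a|\nabla z|^2\psi.
\end{align*}
This proves the inequality for indicator functions of intervals, hence for all $\Gamma$. The map $\sigma\mapsto\nabla(z\wedge\sigma)$ is continuous in $L^2$, so the first assertion follows too.
\end{proof}

We now construct the function that will dominate the pressure.

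\begin{lem}\label{l:Phi}
There is a $\cC^1$ function $\Phi\ge\tau$ with the following properties.
\begin{enumerate}
\item[(a)] $\int\chi\Phi\lesssim\tau$, \ $\rho m\lesssim\Phi$, \ and \ $\sup_{B_\lambda(x)}\Phi\lesssim\Phi(x)$ for all $x$.
\item[(b)] For $\alpha>0$, the function $\Phi\wedge\alpha$ is excessive and $\cE(\Phi\wedge\alpha)\le\alpha$.
\item[(c)] For all $\zeta\in\cD_b$,
$$\int\Bigl(\frac m\Phi+a\frac{|\nabla\Phi|^2}{\Phi^2}\Bigr)\zeta^2\lesssim\|\zeta\|_\star^2,\quad\hbox{where}\quad\|\zeta\|_\star^2:=\cE(\zeta)+\frac1\tau\int\chi\zeta^2.$$
\item[(d)] If $h$ is the potential of $\varphi$, then $\int mh\le\int\varphi\Phi+\int\chi h$.
\end{enumerate}
\end{lem}

\begin{proof}
Restricting $m$ to unit cubes, write $m=\sum_{j\ge1}c_j\varphi_j$, where the $\varphi_j$ are probability densities and $\sum c_j=1$. Let $h_j$ be the potential of $\varphi_j$. Set
$$m_n:=\sum_{j\le n}c_j\varphi_j,\qquad\Phi_n:=\tau+\sum_{j\le n}c_j(h_j-\tau).$$
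Then $\int\chi\Phi_n\lesssim\tau$ by \eqref{eq:ground}, and for nonnegative $\psi\in\cD$,
\begin{equation}\label{eq:Phin}
\int(m_n-\chi)\psi\le\cE(\Phi_n,\psi)\le\int m_n\psi.
\end{equation}
By \eqref{eq:H} and \eqref{eq:grad}, the increasing sequence $(\Phi_n)$ converges in $\cC^1_{loc}$ to a solution $\Phi\ge\tau$ of $-L\Phi=m-\chi$ with $\int\chi\Phi\lesssim\tau$.

Inequalities \eqref{eq:wH} and \eqref{eq:chi} give $\|\Phi\|_{L^1(B_1(x))}\lesssim\Phi(x)$. If $\xi$ is a standard bump function on $B_1(x)$, we deduce that
$$m(x)\lesssim\int m\xi=\int\chi\xi-\int\Phi L\xi\lesssim a(x)\Phi(x).$$
Now \eqref{eq:H} completes the proof of (a).

By \eqref{eq:Phin}, $\Phi_n$ is excessive and $\cE(\Phi_n\wedge\alpha)=\cE(\Phi_n,\Phi_n\wedge\alpha)\le\alpha$. Thus (b) follows from Lemma \ref{l:levels} and weak convergence.

Property (c) is the usual Hardy inequality attached to a supersolution. Taking $\psi=\zeta^2/\Phi_n$ in \eqref{eq:Phin} and using Young's inequality, we get
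$$\int\Bigl(\frac{m_n}{\Phi_n}+\frac a2\frac{|\nabla\Phi_n|^2}{\Phi_n^2}\Bigr)\zeta^2\le2\cE(\zeta)+\frac1\tau\int\chi\zeta^2,$$
and Fatou's lemma applies. Finally, \eqref{eq:Phin} and \eqref{eq:pot} give $\int(m_n-\chi)h\le\cE(\Phi_n,h)\le\int\varphi\Phi$, whence (d).
\end{proof}

\subsection{Two norms}

For measurable functions or vector fields, define
\begin{align*}
\|w\|_X^2&:=\sup\Bigl\{\int\frac{\rho|w|^2}{\Phi^2}\,\zeta^2\ :\ \zeta\in\cD_b,\ \|\zeta\|_\star\le1\Bigr\},\\
\|W\|_Y&:=\inf\bigl\{c>0\ :\ |W|\le c\sqrt m+w\ \hbox{ for some }w\ge0\hbox{ with }\|w\|_X\le c\bigr\}.
\end{align*}
The space $X$ will contain the currents generated by the flow, and $\sqrt m$ will dominate the data. Both norms are monotone, and $\|\cdot\|_Y\le\|\cdot\|_X$. One may always take $w=(|W|-c\sqrt m)_+$, so Minkowski's inequality gives
$$\Bigl\|\int_0^tW\,dt'\Bigr\|_Y\le t\sup_{t'\le t}\|W(t')\|_Y.$$
By Poincar\'e's inequality, the indicator function of any ball has finite $X$ norm.

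\begin{lem}\label{l:norms}
If $\|W\|_Y\le1$, then
$$\|\cA_\lambda W\|_Y\lesssim1,\qquad\rho\,(\cA_\lambda W)^2\lesssim\Phi,\qquad\|1\wedge|W|^2\|_X\lesssim1.$$
\end{lem}

\begin{proof}
Write $|W|\le2\sqrt m+w$ with $\|w\|_X\le2$. As $\cA_\lambda\sqrt m\lesssim\sqrt m$ and $\rho m\lesssim\Phi$, only $w$ matters in the first two bounds.

For $|y|\le\lambda$, we have $\cE(\zeta(\cdot+y))+\int a|\zeta(\cdot+y)-\zeta|^2\lesssim\cE(\zeta)$. Since $\chi/\tau\lesssim a$ by \eqref{eq:chi}, it follows that $\|\zeta(\cdot+y)\|_\star\lesssim\|\zeta\|_\star$. The first bound then results from
$$\int\frac{\rho(\cA_\lambda w)^2}{\Phi^2}\zeta^2\lesssim\int_{|y|\le\lambda}\int\frac{\rho w^2}{\Phi^2}\,\zeta(x+y)^2\,dx\,dy\lesssim\|\zeta\|_\star^2.$$
For the second bound at a point $x$, take $\zeta=\Phi\wedge\Phi(x)$ in the definition of $\|w\|_X$. By Lemma \ref{l:Phi}(a,b), we have $\|\zeta\|_\star^2\lesssim\Phi(x)$, and $\zeta\gtrsim\Phi$ on $B_\lambda(x)$.

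Lastly, $1\wedge|W|^2\lesssim m+w$. As $\rho m^2/\Phi^2\lesssim m/\Phi$, Lemma \ref{l:Phi}(c) gives $\|m\|_X\lesssim1$.
\end{proof}

\subsection{An interaction inequality}

A \emph{probe at $x$} is a probability density $\varphi$ with $\varphi\le3|B_1|^{-1}1_{B_1(x)}$. Let $h$ be the potential of such a probe, and set
$$\omega(y):=\|\nabla h\|_{L^\infty(B_1(y))},\qquad\nu(y):=\|\varphi+\chi\|_{L^\infty(B_3(y))},\qquad\kappa_\sigma:=\mu[h\wedge\sigma].$$
Away from the sources, $\kappa_\sigma$ is the flux of $a\nabla h$ through $\{h=\sigma\}$. The next lemma bounds the gradient at a point by the flux through the level set of that point.

\begin{lem}\label{l:flux}
If $\psi\in\cD_b$ and $\psi\ge1_{B_3(y)}$, then $\omega(y)\lesssim\rho(y)\bigl(\kappa_{h(y)}(\psi)+\nu(y)\bigr)$. In particular, $\omega\lesssim\rho$.
\end{lem}

\begin{proof}
Let $\sigma=h(y)$. Let $k$ and $e$ in $H^1_0(B_3(y))$ solve $-Lk=\kappa_\sigma$ and $-Le=1$. By Lemma \ref{l:levels}, $\kappa_\sigma$ is nonnegative. Hence $k\ge0$ and
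$$\int k=\kappa_\sigma(e)\lesssim\rho(y)\kappa_\sigma(\psi).$$
The nonnegative functions $v_\pm:=(h-\sigma)_\pm+k$ satisfy, in $B_3(y)$,
$$-Lv_+=\varphi,\qquad-Lv_-=\chi,\qquad v_+-v_-=h-\sigma,\qquad v_+\wedge v_-=k.$$
They are continuous and take the same value $c$ at $y$. Applying \eqref{eq:H} to each of them, we obtain
$$c\lesssim\inf_{B_2(y)}k+\rho(y)\nu(y)\quad\hbox{and}\quad\sup_{B_2(y)}|h-\sigma|\le\sup_{B_2(y)}(v_++v_-)\lesssim c+\rho(y)\nu(y).$$
We conclude by \eqref{eq:grad}. The last assertion is the case $\psi=1$.
\end{proof}

We come to the central estimate of the paper.

\begin{prop}\label{p:inter}
For every probe at $x$ and every $W$,
$$\int|W|^2\,\omega\,dy\lesssim\|W\|_Y^2\,\Phi(x).$$
\end{prop}

\begin{proof}
Put $\overline V:=\int\varphi\Phi+\int\chi h$. By Lemma \ref{l:Phi}(a) and \eqref{eq:ground}, we have $\overline V\lesssim\Phi(x)$.

\smallbreak\noindent\emph{Step 1. A monotone quantity.}
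For $\alpha>0$ and $\sigma\ge0$, let $\mu_\alpha:=\mu[\Phi\wedge\alpha]$ and
$$V_\alpha(\sigma):=\kappa_\sigma(\Phi\wedge\alpha)+\int\chi\,(h\wedge\sigma)=\mu_\alpha(h\wedge\sigma)+\int\chi\,(\Phi\wedge\alpha).$$
The two expressions agree because $\cE$ is symmetric. Both $\kappa_\sigma$ and $\mu_\alpha$ are positive functionals of mass $1$. The first expression shows that $V_\alpha(\sigma)$ is nondecreasing in $\alpha$. The second shows that it is nondecreasing, concave and $1$-Lipschitz in $\sigma$. For $\sigma\ge\sup h$ it equals $\int\varphi(\Phi\wedge\alpha)+\int\chi h$. Hence $0\le V_\alpha\le\overline V$, and
$$\cI(\alpha):=2V_\alpha(0)+\int_0^\infty V_\alpha'(\sigma)^2\,d\sigma\quad\hbox{satisfies}\quad0\le\cI(\alpha)\le2\overline V.$$

Let $\alpha<\beta$ and $\ell:=V_\beta-V_\alpha\ge0$. The derivative $\ell'$ has bounded variation and vanishes for large $\sigma$, so
$$\ell(h)=\ell(0)-\int_{(0,\infty)}(h\wedge\sigma)\,d\ell'(\sigma).$$
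For any $\gamma>0$ we have $\mu_\gamma(h\wedge\sigma)=V_\gamma(\sigma)-V_\gamma(0)$. Fubini's theorem and an integration by parts thus give $\mu_\gamma(\ell(h))=\ell(0)+\int_0^\infty\ell'V_\gamma'\,d\sigma$. Therefore
$$\mu_\beta(\ell(h))+\mu_\alpha(\ell(h))=\cI(\beta)-\cI(\alpha),\qquad\mu_\beta(\ell(h))-\mu_\alpha(\ell(h))=\int_0^\infty\ell'^2\,d\sigma.$$
Since $\ell(h)\ge0$, we conclude that $\cI$ is nondecreasing and that
\begin{equation}\label{eq:mono}
\max\Bigl(\mu_\alpha(\ell(h)),\ \mu_\beta(\ell(h)),\ \int_0^\infty\ell'^2\,d\sigma\Bigr)\le\cI(\beta)-\cI(\alpha).
\end{equation}

\smallbreak\noindent\emph{Step 2. Test functions that dominate $\omega$.}
Choose $K_0\ge1$, depending only on $N$ and $\Lambda$, such that $\Phi(y)\le K_0\Phi(y')$ for $|y-y'|\le3$. Let $K=4K_0+1$. Let $\Gamma:\R\to[0,1]$ be $1$-Lipschitz, supported in $[1,K]$ and equal to $1$ on $[2,K-1]$. For $\alpha\in2^\Z$, put
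$$\psi_\alpha:=\Phi\wedge2\alpha-\Phi\wedge\alpha,\qquad\ell_\alpha:=V_{2\alpha}-V_\alpha,\qquad\zeta_\alpha:=\Gamma(\Phi/\alpha)\sqrt{\alpha\,\ell_\alpha(h)}.$$
Note that $\ell_\alpha(\sigma)=\kappa_\sigma(\psi_\alpha)$ and $\alpha\,\Gamma(\Phi/\alpha)^2\le\psi_\alpha$.

Given $y$, take $\alpha\in2^\Z$ with $2K_0\le\Phi(y)/\alpha<4K_0$. Then $\psi_\alpha=\alpha$ on $B_3(y)$. Lemma \ref{l:flux} with $\psi=\psi_\alpha/\alpha$ yields
\begin{equation}\label{eq:dom}
\omega\lesssim\frac\rho{\Phi^2}\sum_{\alpha\in2^\Z}\zeta_\alpha^2+\rho\nu.
\end{equation}
We claim that $\zeta_\alpha\in\cD_b$ and
\begin{equation}\label{eq:sum}
\sum_{\alpha\in2^\Z}\|\zeta_\alpha\|_\star^2\lesssim\overline V.
\end{equation}
In the next computation, one first replaces $\ell_\alpha$ by $\ell_\alpha+\eps$ in the definition of $\zeta_\alpha$, then lets $\eps\to0$. Applying Lemma \ref{l:levels} to $\Phi\wedge K\alpha$ and to $h$, we find
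\begin{align*}
\cE(\zeta_\alpha)&\le\frac2\alpha\int_{\{\alpha<\Phi<K\alpha\}}a|\nabla\Phi|^2\ell_\alpha(h)+\frac12\int a|\nabla h|^2\frac{\ell_\alpha'(h)^2}{\ell_\alpha(h)}\,\psi_\alpha\\
&\le\frac2\alpha\int_\alpha^{K\alpha}\mu_\beta(\ell_\alpha(h))\,d\beta+\frac12\int_0^\infty\ell_\alpha'^2\,d\sigma.
\end{align*}
For $\alpha<\beta<K\alpha$ we have $\ell_\alpha\le(V_\beta-V_\alpha)+(V_{K\alpha}-V_\beta)$. Hence \eqref{eq:mono} gives
$$\cE(\zeta_\alpha)\le2K\bigl(\cI(K\alpha)-\cI(\alpha)\bigr).$$
The intervals $[\alpha,K\alpha]$ have bounded overlap, so $\sum\cE(\zeta_\alpha)\lesssim\overline V$. Also $\sum\zeta_\alpha^2\le\Phi\sum\ell_\alpha(h)\le\overline V\Phi$, and $\int\chi\Phi\lesssim\tau$. This proves \eqref{eq:sum}.

\smallbreak\noindent\emph{Step 3. Conclusion.}
It suffices to treat the case $\|W\|_X\le1$ and the case $W=\sqrt m$. Since $R\ge1$, we have $\sup_{B_1(y)}\nu\lesssim1_{B_5(x)}(y)+\int_{B_5(y)}\chi$. In both cases, Lemma \ref{l:norms} therefore gives
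$$\int|W|^2\rho\nu\lesssim\int\rho\,(\cA_1W)^2\sup_{B_1(y)}\nu\,dy\lesssim\Phi(x)+\int\chi\Phi\lesssim\Phi(x).$$
If $\|W\|_X\le1$, the result follows from \eqref{eq:dom} and \eqref{eq:sum}. If $W=\sqrt m$, we use instead the bound $\omega\lesssim h+\rho\nu$, given by \eqref{eq:H} and \eqref{eq:grad}, together with Lemma \ref{l:Phi}(d).
\end{proof}

\subsection{The equation with a quadratic source}

The density changes with time, so we must allow for a perturbation of the coefficient.

\begin{prop}\label{p:linear}
There is $\eps_0=\eps_0(N,\Lambda)>0$ with the following property. Let $\tilde a=e^{-\delta}a$, where
$$\delta\in L^2,\qquad|\delta|\le1,\qquad|\nabla\log\tilde a|\le\Lambda,\qquad\|\cA_1\delta\|_Y\le\eps_0.$$
Let $F\in L^1$ satisfy $|F|\le1\wedge(\cA_1W)^2$ for some $W$ with $\|W\|_Y\le1$. If $z\in\cD$ solves $\div(\tilde a\nabla z)=\div F$ and $\int\chi z=0$, then
$$|z|\lesssim\Phi\quad\hbox{and}\quad\|\tilde a\nabla z\|_X\lesssim1.$$
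\end{prop}

\begin{proof}
Set $J:=\tilde a\nabla z$ and $D:=\|z/\Phi\|_{L^\infty}$. The field $J-F$ is in $L^2$ and divergence-free, so it is orthogonal to $\nabla\psi$ for every $\psi\in\cD$. If $\varphi$ is a probe at $x$ with potential $h$, then
\begin{equation}\label{eq:repr}
\int z\varphi=\cE(z,h)=\int\bigl(F+(e^\delta-1)J\bigr)\cdot\nabla h.
\end{equation}
The normalizations of $1_{B_1(x)}$ and of $(2+{\rm sgn}\,z)1_{B_1(x)}$ are probes at $x$. Hence \eqref{eq:loc} gives
\begin{equation}\label{eq:point}
|z(x)|\lesssim\sup_\varphi\Bigl|\int z\varphi\Bigr|+\rho(x)\|F\|_{L^\infty(B_1(x))}.
\end{equation}
Now $F+(e^\delta-1)J\in L^1$, and $|\nabla h|\lesssim\sup\rho$ by Lemma \ref{l:flux}. So $z$ is bounded, and $D<\infty$.

Let $\zeta\in\cD_b$ with $\|\zeta\|_\star\le1$, and put $\eta=\zeta/\Phi$. By Lemma \ref{l:Phi}(c), $\|\sqrt a\,z\nabla\eta\|_{L^2}\lesssim D$. By Lemma \ref{l:norms}, $\|\sqrt\rho\,F\eta\|_{L^2}\le\|F\|_X\lesssim1$. Testing the equation with $z\eta^2$, we get
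$$I^2:=\int\tilde a|\nabla z|^2\eta^2=\int\eta^2F\cdot\nabla z+2\int z\eta\,(F-J)\cdot\nabla\eta\lesssim I+D(1+I).$$
Thus $I\lesssim1+D$, and taking the supremum over $\zeta$ gives $\|J\|_X\lesssim1+D$.

Next, $\int\delta^2|\nabla h|\lesssim\int(\cA_1\delta)^2\omega$. So \eqref{eq:repr}, the Cauchy--Schwarz inequality and Proposition \ref{p:inter} yield
$$\Bigl|\int z\varphi\Bigr|\lesssim\bigl(1+\eps_0\|J\|_X\bigr)\Phi(x).$$
By Lemma \ref{l:norms}, the last term of \eqref{eq:point} is also $\lesssim\Phi(x)$. Hence $D\lesssim1+\eps_0(1+D)$, and $D\lesssim1$ if $\eps_0$ is small enough.
\end{proof}

\section{Proof of the local well-posedness result}\label{s:proof}

By time reversal, it suffices to consider $t\ge0$.

\subsection{Uniqueness and energy equality}

Consider two solutions with the same data in the finite energy class of Theorem \ref{th:main}. Let $w=u_2-u_1$ and $\vartheta=\log(\rho_2/\rho_1)$. The function $\vartheta$ is bounded, and
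\begin{align*}
(\d_t+u_2\cdot\nabla)\vartheta&=-w\cdot\nabla\theta_1,\\
(\d_t+u_2\cdot\nabla)w&=-w\cdot\nabla u_1+(1-e^{-\vartheta})G_1-\rho_2^{-1}\nabla(\Pi_2-\Pi_1).
\end{align*}
The flow of $u_2$ carries $\rho_0\,dx$ to $\rho_2\,dx$, and these two measures are comparable. Composed with this flow, $\vartheta$ and then $w$ are therefore absolutely continuous with values in $L^2(\rho_0\,dx)$. A divergence-free field in $L^2(\rho_0\,dx)$ annihilates $\cH(\rho_0)$, so $\int w\cdot\nabla(\Pi_2-\Pi_1)=0$. Consequently $E:=\int\rho_2(|w|^2+\vartheta^2)$ satisfies
$$E'\le C\bigl(\|\nabla\theta_1\|_{L^\infty}+\|\nabla u_1\|_{L^\infty}+\|G_1\|_{L^\infty}\bigr)E,$$
and Gronwall's lemma gives $E=0$. The same computation, applied to the velocity equation of one solution, gives \eqref{eq:energy}.

\subsection{An estimate for the pressure}

The following estimate is uniform with respect to the density ratio.

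\begin{prop}\label{p:pressure}
Consider a solution on $[0,T]$ given by Proposition \ref{p:known}, with $f$ satisfying $(F)$. Let $M\ge1$ be an upper bound for
$$\sup_{t\le T}\|u\|_{B^1_{\infty,1}},\quad\sup_{t\le T}\|\nabla\theta\|_{B^0_{\infty,1}},\quad\|u_0\|_{L^2},\quad\|f\|_{L^1(L^2)},\quad\|g\|_{L^1\cap L^2}.$$
There is $T_1=T_1(N,M)>0$ such that, if $T\le T_1$, then at each time $\Pi=\pi+z$ with
\begin{gather}
\cA_2(\rho^{-1}\nabla\pi)\lesssim\cA_{6N}u+\cA_{6N}g,\label{eq:pi}\\
\inf_{c\in\R}\ \frac1{R^N}\int_{B_R(x)}|z-c|\lesssim\rho_0(x)R^{2-N}\label{eq:z}
\end{gather}
for every ball $B_R(x)$ that is admissible for $\rho_0$ with $\Lambda=M$. Moreover,
\begin{equation}\label{eq:uloc}
\|\cA_1G\|_{L^\infty}\lesssim1.
\end{equation}
The implicit constants depend only on $N$ and $M$.
\end{prop}

\begin{proof}
Lemma \ref{l:local} in the appendix provides $\pi\in H^1$ satisfying \eqref{eq:pi}, such that $z:=\Pi-\pi\in\cD$ solves
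\begin{equation}\label{eq:F}
\div(\rho^{-1}\nabla z)=\div F,\qquad|F|\lesssim(\cA_{6N}u)^2+(\cA_{6N}\sqrt g)^2.
\end{equation}
In particular $F\in L^1$ and $|F|\lesssim1$.

The function $\delta:=\theta-\theta_0$ solves $(\d_t+u\cdot\nabla)\delta=-u\cdot\nabla\theta_0$, so it belongs to $L^2$. We take $T_1$ so small that $|\delta|\le1$ and that each particle travels a distance at most $1$. As the flow preserves the Lebesgue measure,
\begin{equation}\label{eq:lag}
\cA_1u(t)\le\cA_2u_0+\int_0^t(\cA_2f+\cA_2G)\,dt',\qquad\cA_1\delta(t)\le M\int_0^t\cA_2u\,dt'.
\end{equation}

We now choose $m$. The function $u^\sharp:=|u_0|+\int_0^T|\d_tu|\,dt$ is in $L^2$ and dominates $|u|$. Fix $R_1$ such that $\|u^\sharp1_{\{|x|>R_1\}}\|_{L^2}\le1$. No estimate will depend on $R_1$. With $\cB w:=(|w|^2*e^{-|\cdot|})^{1/2}$, set
$$v:=e^{-|x|/2}+\cB u_0+\cB g+\cB\sqrt g+\cB\bigl(u^\sharp1_{\{|x|>R_1\}}\bigr)+\int_0^T\cB f\,dt,\qquad m:=\frac{v^2}{\|v\|_{L^2}^2}\cdotp$$
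Then $|\nabla\log m|\le1$ and $\|v\|_{L^2}\lesssim1$. Note also that $\cA_\lambda w\le e^{\lambda/2}\cB w$.

We apply Section \ref{s:elliptic} to $\rho_0$, to this $m$ and to an arbitrary admissible ball. We have $\|v\|_Y\le\|v\|_{L^2}\lesssim1$. The function
$$y(t):=\bigl\|1_{B_{R_1+1}(0)}\,\cA_1u(t)\bigr\|_Y$$
is finite and continuous, because $\cA_1u\in\cC([0,T];L^\infty)$. By \eqref{eq:lag} and the choice of $v$, there is $C_0=C_0(N,M)$ such that
$$\|\cA_1u(t)\|_Y\le y(t)+C_0\quad\hbox{and}\quad y(t)\le C_0+t\sup_{t'\le t}\|\cA_2G(t')\|_Y,$$
with $y(0)\le C_0$.

Suppose that $y\le2C_0$ on $[0,t]$. Since $\cA_\lambda u\lesssim\cA_{\lambda+1}\cA_1u$, Lemma \ref{l:norms} gives $\|\cA_{6N+1}u\|_Y\lesssim1$ on this interval. Then \eqref{eq:lag} gives $\|\cA_1\delta\|_Y\lesssim T_1$, which is at most $\eps_0$ if $T_1$ is small. Furthermore,
$$|F|\lesssim1\wedge(\cA_1W)^2,\quad\hbox{where}\quad W:=\cA_{6N+1}u+v\quad\hbox{and}\quad\|W\|_Y\lesssim1.$$
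After division by a constant, Proposition \ref{p:linear} applies to \eqref{eq:F}. It yields, on $[0,t]$,
\begin{equation}\label{eq:out}
\Bigl|z-\int\chi z\Bigr|\lesssim\Phi,\qquad\|\rho^{-1}\nabla z\|_X\lesssim1.
\end{equation}
With \eqref{eq:pi} and Lemma \ref{l:norms}, this gives $\|\cA_2G\|_Y\lesssim1$. Hence $y(t)\le3C_0/2$ if $T_1$ is small enough in terms of $N$ and $M$.

By continuity, \eqref{eq:out} holds on all of $[0,T]$. Integrating its first part against $\chi$ gives \eqref{eq:z}. Taking $R=1$ and using \eqref{eq:loc}, we get $\cA_{1/2}(\rho^{-1}\nabla z)\lesssim1$. Together with \eqref{eq:pi}, this proves \eqref{eq:uloc}.
\end{proof}

\subsection{The proof of existence}

\subsubsection*{Step 1. Approximate solutions}
Let $\bar\theta:=\Delta_{-1}\theta_0$. Then $\theta_0-\bar\theta\in B^s_{p,r}$, and $\nabla\bar\theta\in W^{l,p}\cap W^{l,\infty}$ for all $l$. For integers $k,n\ge1$, choose a smooth function $\Theta_{k,n}$ with $0\le\Theta_{k,n}'\le1$, equal to the identity on $[-n,k]$ and locally constant outside $[-n-1,k+1]$. We require its derivatives of each positive order to be bounded uniformly in $k,n$, and its restriction to $[0,\infty)$ to depend only on $k$. Set
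$$\hat\theta:=\Theta_{k,n}(\bar\theta),\qquad\rho_0^{k,n}:=\exp(\hat\theta+\theta_0-\bar\theta).$$
Then $\nabla\hat\theta$ is bounded in $W^{l,p}$ uniformly in $k,n$, and its $W^{l,\infty}$ norm is bounded in terms of $l,N,M_0$.

The density $\rho_0^{k,n}$ satisfies \eqref{eq:bounds}, and its gradient is in $B^{s-1}_{p,r}$ by the usual composition estimate. Let $(\rho,u,\nabla\Pi)$ be the maximal solution given by Proposition \ref{p:known} for the data $(\rho_0^{k,n},u_0,f)$. We omit the indices $k,n$; no constant below depends on them.

The function $\tilde\theta:=\theta-\hat\theta$ solves $(\d_t+u\cdot\nabla)\tilde\theta=-u\cdot\nabla\hat\theta$, with initial value $\theta_0-\bar\theta$. Let
$$Z:=1+\|u\|_{B^s_{p,r}}+\|\tilde\theta\|_{B^s_{p,r}}+\|\nabla\hat\theta\|_{B^{s-1}_{p,r}},$$
and let $Z_\infty$ be the same quantity for the indices $(1,\infty,1)$. It is continuous in time. As long as $Z_\infty\le M$, where $M\ge M_0$, we have
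\begin{gather}
Z(t)\le Z(0)+\int_0^t\bigl(\|f\|_{B^s_{p,r}}+\|G\|_{B^s_{p,r}}+C_MZ\bigr)dt',\label{eq:Z}\\
\|G\|_{B^s_{p,r}}\le C_1\|f\|_{B^s_{p,r}}+C_M\bigl(\|G\|_{B^{-N}_{p,\infty}}+AZ\bigr),\qquad A:=1+\|G\|_{L^\infty},\label{eq:GB}
\end{gather}
where $C_1$ does not depend on $M$. The first bound follows from \eqref{eq:transport}. The second follows from \eqref{eq:G} and \eqref{eq:prod}--\eqref{eq:divcurl}, after interpolating $B^{s-1/2}_{p,r}$ between $B^{-N}_{p,\infty}$ and $B^s_{p,r}$.

\subsubsection*{Step 2. Uniform Lipschitz bounds}
We use \eqref{eq:Z} and \eqref{eq:GB} with the indices $(1,\infty,1)$. As long as $Z_\infty\le M$ and $t\le T_1(N,M)$, Inequality \eqref{eq:uloc} gives $\|G\|_{B^{-N}_{\infty,\infty}}\le C_M$. Absorbing $\|G\|_{L^\infty}$ by interpolation, we find
\begin{equation}\label{eq:Ginf}
\|G\|_{B^1_{\infty,1}}\le2C_1\|f\|_{B^1_{\infty,1}}+C_M.
\end{equation}
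Hence $Z_\infty(t)\le M_1+C_Mt$, where $M_1\ge M_0$ depends only on $N$ and $M_0$. We fix
$$M:=M_1+2,\qquad T:=\min\bigl(T_0,\ T_1(N,M),\ 1/C_M\bigr).$$
By continuity, $Z_\infty\le M$ and \eqref{eq:Ginf} hold for all $t\le T$ within the lifespan.

\subsubsection*{Step 3. Uniform bounds in $B^s_{p,r}$}
From now on, constants may depend on the data and on $(s,p,r)$. We claim that
\begin{equation}\label{eq:low}
\|G\|_{B^{-N}_{p,\infty}}\lesssim\|f\|_{L^p}+AZ.
\end{equation}
For $p=\infty$ this has been proved. For $p<\infty$ we bound $\|G\|_{L^p}$, which is finite for almost every $t$. By \eqref{eq:G}, we have $\|\cQ G\|_{L^p}\lesssim\|f\|_{L^p}+Z$.

\smallbreak\noindent\emph{The case $N<p<\infty$.}
Fix $\gamma\in(N,p)$ and let $b:=\cM(|\nabla\log\rho_0^{k,n}|^\gamma)^{1/\gamma}$, so that $\|b\|_{L^p}\lesssim1$. By Morrey's inequality, there is $c>0$ such that the oscillation of $\log\rho_0^{k,n}$ on $B_{4R}(x)$ is at most $1$ whenever $R\le c/b(x)$.

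For such $R$, let $\phi\ge0$ be a standard bump function on $B_R(x)$, and put $G_R:=\int\phi\rho G\big/\int\phi\rho$. Then
$$|G_R|\lesssim\frac AR+H(x),\qquad H:=\cM(\cA_{6N}u+\cA_{6N}g).$$
This is trivial if $R<1$. If $R\ge1$, the ball is admissible; we write $\rho G=\nabla\pi+\nabla z$ and use \eqref{eq:pi} and, after an integration by parts, \eqref{eq:z}. Next, $|G(x)-G_R|$ is bounded by a constant times the mean of $|G(x)-G|$ on $B_R(x)$. Hence, for almost every $x$,
$$|G|\lesssim H+\cM(\cQ G)+\frac AR+R\,\cM(\nabla\cP G).$$
Optimizing over $R\le c/b(x)$ gives
$$|G|\lesssim H+\cM(\cQ G)+Ab+\bigl(A\,\cM(\nabla\cP G)\bigr)^{1/2}.$$
Since $p>2$, we have $\|H\|_{L^p}\lesssim Z$ and
$$\|\cM(\nabla\cP G)\|_{L^{p/2}}\lesssim\|\curl G\|_{L^{p/2}}\lesssim\|\nabla\theta\|_{L^p}\|G\|_{L^p}\lesssim Z\|G\|_{L^p}.$$
Young's inequality now yields \eqref{eq:low}.

\smallbreak\noindent\emph{The case $1<p\le N$.}
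We use the conjugation argument of R.~Coifman, R.~Rochberg and G.~Weiss \cite{CRW}. For a bounded function $\vartheta$, let $\cP_\vartheta:=e^{-\vartheta}\cP e^\vartheta$. If $\vartheta$ is real, the John--Nirenberg inequality and the weighted Calder\'on--Zygmund theorem show that the holomorphic family $\lambda\mapsto\cP_{\lambda\vartheta}$ is uniformly bounded on $L^p$ for $|\lambda|\le c/\|\vartheta\|_{BMO}$. As $\|\vartheta\|_{BMO}\lesssim\|\nabla\vartheta\|_{L^N}$, Schwarz's lemma provides $\eps_1=\eps_1(N,p)$ such that
$$\|\nabla\vartheta\|_{L^N}\le\eps_1\quad\Longrightarrow\quad\|\cP_\vartheta-\cP\|_{L^p\to L^p}\le1/2.$$

We have $|\nabla\log\rho_0^{k,n}|\le|\nabla\bar\theta|+|\nabla(\theta_0-\bar\theta)|\in L^N$. The flow is uniformly bi-Lipschitz and moves points by at most $1$. So $\|\nabla\theta\|_{L^N(|x|>R_0)}$ tends to $0$ as $R_0\to\infty$, uniformly in $k$, $n$ and $t$.

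Let $\xi$ be a standard cut-off function, equal to $1$ on $B_{R_0}(0)$ and supported in $B_{2R_0}(0)$. Let $c_0$ be the mean of $\theta$ on $\{R_0<|x|<2R_0\}$, and put $\vartheta:=\theta-\xi(\theta-c_0)$. By Poincar\'e's inequality, we may fix $R_0$ so that $\|\nabla\vartheta\|_{L^N}\le\eps_1$. Since $\cP(e^\theta G)=0$,
$$G=\cQ G+(\cP-\cP_\vartheta)G+\cP_\vartheta\bigl((1-e^{\theta-\vartheta})G\bigr).$$
As $|\theta-\vartheta|\le4MR_01_{B_{2R_0}(0)}$, we get $\|G\|_{L^p}\lesssim\|\cQ G\|_{L^p}+A$. This completes the proof of \eqref{eq:low}.

\smallbreak
Combining \eqref{eq:Z}--\eqref{eq:low} with Gronwall's lemma, we obtain
\begin{equation}\label{eq:final}
Z(t)\lesssim1,\qquad\|G(t)\|_{B^s_{p,r}}\lesssim1+\|f(t)\|_{B^s_{p,r}}.
\end{equation}
For fixed $k,n$, this bounds $\nabla\Pi=\rho G$ in $L^1(B^s_{p,r})$. By Proposition \ref{p:known}, all the approximate solutions exist on $[0,T]$.

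\subsubsection*{Step 4. Passing to the limit}
We let $n\to\infty$ for each fixed $k$, and then $k\to\infty$. By \eqref{eq:final} and the equations, $u$ and $\tilde\theta$ are uniformly bounded and equicontinuous in $(t,x)$. In both limits we may thus extract subsequences along which $u$, $\tilde\theta$ and $\rho$ converge locally uniformly, and $G/(1+\|f\|_{B^s_{p,r}})$ converges weakly-$*$ in $L^\infty$.

This suffices to pass to the limit in
$$\d_t\rho+\div(\rho u)=0,\quad\d_tu+\div(u\otimes u)+G=f,\quad\div u=0,\quad\curl(\rho G)=0.$$
The limit solves \eqref{eq:E} with data $(\rho_0,u_0)$, and it satisfies \eqref{eq:final} by the Fatou property. Time continuity of $u$ and of $\log(\rho/\rho_0)=\tilde\theta-\tilde\theta(0)$ follows from the transport equations.

Assume now \eqref{eq:finite}. The approximate densities satisfy $\rho\lesssim\rho_0^{k,n}\lesssim1+\rho_0$. So \eqref{eq:energy} and the energy estimate for the pressure give
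\begin{equation}\label{eq:en2}
\|\sqrt\rho\,u\|_{L^2}\lesssim1,\qquad\|\sqrt\rho\,G\|_{L^2}\le\|\sqrt\rho\,(f-u\cdot\nabla u)\|_{L^2}\le E_1(t),
\end{equation}
with $E_1\ge1$ integrable and independent of $k,n$. These bounds pass to the limit.

After the first limit, the initial density $\rho_0^k$ is bounded and $\rho_0^k\le\rho_0$. By Lemma \ref{l:H}, $\nabla\Pi^k(t)\in\cH(\rho_0^k)\subset\cH(\rho_0)$ for almost every $t$. Thus $(\nabla\Pi^k/E_1)$ is bounded in $L^\infty([0,T];\cH(\rho_0))$, and the second limit satisfies $\nabla\Pi\in L^1([0,T];\cH(\rho_0))$. The velocity equation then gives $\sqrt{\rho_0}\,\d_tu\in L^1(L^2)$, so $\sqrt{\rho_0}\,u\in\cC(L^2)$.

\subsubsection*{Step 5. The case $\inf\rho_0>0$}
Assume \eqref{eq:finite} but not $(F)$. The densities $\rho_0^{k,n}$ are now bounded below uniformly. As long as $Z_\infty\le M$, Inequality \eqref{eq:en2} holds with $E_1$ depending on $M$, so $\|G\|_{L^2}\lesssim E_1$. As in \cite{D,DF}, Bernstein's inequality then bounds $G$ in $B^{-N}_{\tilde p,\infty}$ for all $\tilde p\ge2$.

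This replaces Proposition \ref{p:pressure} in Step 2, where $C_Mt$ becomes $C_M\int_0^tE_1\,dt'$ and $T$ is chosen accordingly. It also replaces the case $p>N$ of Step 3. The rest of the proof does not use $(F)$, and it applies with $E_1$ added to the bounds for $G$. Theorem \ref{th:main} is proved.\qed

\section{The proof of Theorem \ref{th:sharp}}\label{s:sharp}

The density will describe a sequence of heavy spherical shells in a light fluid, each pierced by a small hole. The motion of a shell changes the volume that it encloses, and the displaced fluid has to pass through the hole.

\subsubsection*{Step 1. The data}
Fix $\alpha>0$ with $\alpha(N+1)<(N-1)\min(1-2/q,1/2)$, and set $p_0:=\max(q,2N/\alpha)$. Let $\beta\in\cC_c^\infty((-1,1);[0,1])$ equal $1$ on $[-1/2,1/2]$. For large $R$, put $d:=R^\alpha$, $y:=(|x|-R)/d$ and
\begin{gather*}
\vartheta:=\beta(y)(N\log R+y),\\
\theta_R:=\Bigl(1-\beta\Bigl(\frac{|x-Re_1|}{4d}\Bigr)\Bigr)\vartheta-3N\log R\ \beta\Bigl(\frac{|x|}{4R}\Bigr).
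\end{gather*}
The function $\theta_R$ is nonpositive and supported in $B_{4R}(0)$. For $p\ge p_0$ and each $l$,
$$\|\nabla\theta_R\|_{W^{l,p}}\lesssim R^{N/p}d^{-1}\log R\le R^{-\alpha/2}\log R.$$

Let $v\in\cC_c^\infty(B_1(0))$ be a divergence-free field whose values span $\R^N$. Let $(x_i)$ be a maximal $2$-separated subset of $\{|x|=R\}$; its cardinality is comparable to $R^{N-1}$. Set
$$v_R:=\frac{R^{-(N-1)/q}}{\log R}\sum_iv(\cdot-x_i),\qquad f_R:=\frac{R^{-(N-1)/2}}{\log R}\,\beta(|x|-R)\frac x{|x|}\cdotp$$
Since $e^{\theta_R}\lesssim R^{-2N}$ on $B_{2R}(0)$, we have
$$\|v_R\|_{W^{l,q}}+\|f_R\|_{H^l}+\|e^{\theta_R/2}v_R\|_{L^2}\lesssim1/\log R.$$
Take $R=e^{n^2}$ for all large integers $n$, and translate these blocks so that the balls $B_{5R}$ are disjoint. We define $\log\rho_0$, $v_0$ and $f_0$ as the sums of the translates of $\theta_R$, $v_R$ and $f_R$. They have the stated properties.

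\subsubsection*{Step 2. The initial acceleration}
Suppose that a solution as in the statement exists. Then $G=f-\d_tu-u\cdot\nabla u$ is bounded. Let $G_0\in L^\infty$ be a weak-$*$ limit point of $t^{-1}\int_0^tG\,dt'$ as $t\to0$. Since $\rho$ and $u$ are continuous,
$$\rho_0G_0=\nabla\Pi_0\quad\hbox{and}\quad\div G_0=\div(f-u_0\cdot\nabla u_0)$$
for some locally Lipschitz function $\Pi_0$.

Consider one block, centered at the origin. Let $h$ be the radial, compactly supported Lipschitz function whose radial derivative is
$$h'=(dR)^{-1}|x|^{1-N}e^\vartheta\,1_{\{|y|<1\}}.$$
Then $0\le h'\lesssim1/d$, and $h$ is smooth near the support of $u_0$. Therefore
\begin{equation}\label{eq:test}
\int G_0\cdot\nabla h=\int f\cdot\nabla h+\int u_0\otimes u_0:\nabla^2h.
\end{equation}

In polar coordinates, the left-hand side is $(dR)^{-1}$ times the integral, over all directions, of the circulation of $e^\vartheta G_0$ along the radial segment $\{|y|<1\}$. The segments that meet $B_{4d}(Re_1)$ fill a volume $O(d^N)$, so they contribute $O(d^{N-1}\|G_0\|_{L^\infty})$.

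On the other segments, $e^\vartheta G_0=R^{3N}\nabla\Pi_0$. The two endpoints of such a segment can be joined by a path of length $O(R)$ that follows the spheres $|x|=R\pm d$ and crosses the shell along the $e_1$ axis. On this path $R^{3N}\rho_0=1$, so the circulation is $O(R\|G_0\|_{L^\infty})$. Altogether,
$$\Bigl|\int G_0\cdot\nabla h\Bigr|\lesssim d^{N-1}\|G_0\|_{L^\infty}.$$

For $\bigl||x|-R\bigr|\le1$, we have $h'\gtrsim1/d$ and $h''=h'\bigl(1/d-(N-1)/|x|\bigr)\gtrsim d^{-2}$. Hence $u_0\otimes u_0:\nabla^2h\gtrsim d^{-2}(u_0\cdot x/|x|)^2$ there. Moreover, $x/|x|$ varies by $O(1/R)$ on each ball $B_1(x_i)$, and $\int(v\cdot e)^2\gtrsim1$ for all unit vectors $e$. Thus \eqref{eq:test} gives
$$\|G_0\|_{L^\infty}\gtrsim\frac{R^{(N-1)(1-2/q)}}{d^{N+1}\log^2R}\qquad\hbox{or}\qquad\|G_0\|_{L^\infty}\gtrsim\frac{R^{(N-1)/2}}{d^N\log R},$$
according as $(u_0,f)=(v_0,0)$ or $(u_0,f)=(0,f_0)$. By the choice of $\alpha$, both lower bounds tend to infinity with $R$. This contradiction proves Theorem \ref{th:sharp}.\qed

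\appendix

\section{The local part of the pressure}

\begin{lem}\label{l:local}
Let $\rho^{\pm1}$ be bounded, let $u\in L^2$ be divergence-free, and let $|f^\flat|\le g\in L^1\cap L^2$. Assume that $\|\nabla\log\rho\|_{B^0_{\infty,1}}\le M$ and $\|u\|_{B^1_{\infty,1}}\le M$. Then there exist $\pi\in H^1$ and a vector field $F$ such that
\begin{gather*}
\div(f^\flat-u\cdot\nabla u)=\div(\rho^{-1}\nabla\pi)+\div F,\\
\cA_2(\rho^{-1}\nabla\pi)\lesssim\cA_{6N}u+\cA_{6N}g,\qquad|F(x)|\lesssim\int_{B_{6N}(x)}(|u|^2+g).
\end{gather*}
The constants depend only on $N$ and $M$.
\end{lem}

\begin{proof}
Write $L=\div(\rho^{-1}\nabla\,\cdot)$, and $B_j^i:=B_{iN}(j)$ for $j\in\Z^N$. Let $(\xi_j)$ be a smooth partition of unity made of translates of one function, with $\xi_j$ supported in $B_j^1$. Put
$$E_j:=\xi_jf^\flat-\div(\xi_j\,u\otimes u),\qquad e_j:=\int_{B_j^1}(|u|^2+g).$$
Let $k_j\in H^1_0(B_j^5)$ solve $Lk_j=\div E_j$. The energy estimate gives
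\begin{equation}\label{eq:kj}
\|k_j\|_{H^1}\lesssim\rho(j)\bigl(\|u\|_{L^2(B_j^1)}+\|g\|_{L^2(B_j^1)}\bigr).
\end{equation}

Away from $B_j^1$, duality gives a bound that is quadratic in $u$. Let $\phi$ be supported in $B_j^5\setminus B_j^2$ with $\|\phi\|_{L^2}=1$, and let $k\in H^1_0(B_j^5)$ solve $-Lk=\phi$. Then $\|k\|_{H^1}\lesssim\rho(j)$, and $\Delta k=\nabla\log\rho\cdot\nabla k$ in $B_j^2$. Let $\xi\in\cC_c^\infty(B_j^2)$ be a standard cut-off function equal to $1$ on $B_j^1$. By \eqref{eq:grad} and \eqref{eq:prod}, $\|\Delta(\xi k)\|_{B^0_{\infty,1}}\lesssim\rho(j)$. As $B^2_{\infty,1}\hookrightarrow W^{2,\infty}$, we get $\|k\|_{W^{2,\infty}(B_j^1)}\lesssim\rho(j)$. Hence
$$\Bigl|\int k_j\phi\Bigr|=\Bigl|\int\xi_j\bigl(f^\flat\cdot\nabla k+u\otimes u:\nabla^2k\bigr)\Bigr|\lesssim\rho(j)e_j.$$
So $\|k_j\|_{L^2(B_j^5\setminus B_j^2)}\lesssim\rho(j)e_j$. By \eqref{eq:grad}, the same bound holds in $W^{1,\infty}(B_j^4\setminus B_j^3)$.

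Let $\eta_j\in\cC_c^\infty(B_j^4)$ be a standard cut-off function equal to $1$ on $B_j^3$. The function
$$\div E_j-L(\eta_jk_j)=-2\rho^{-1}\nabla\eta_j\cdot\nabla k_j-k_jL\eta_j$$
has mean zero, is supported in $B_j^4$ and is bounded by $Ce_j$. By Bogovskii's theorem \cite[Theorem III.3.1]{Galdi}, it equals $\div F_j$ for some $F_j\in W_0^{1,2N}(B_j^4)$ of norm at most $Ce_j$. In particular $|F_j|\lesssim e_j1_{B_j^4}$. Since $\sum E_j=f^\flat-u\cdot\nabla u$, the lemma follows from \eqref{eq:kj} with $\pi:=\sum\eta_jk_j$ and $F:=\sum F_j$.
\end{proof}

\section{Gradients with finite energy}

\begin{lem}\label{l:H}
If $\rho_0$ is bounded and $\log\rho_0$ is Lipschitz, then every gradient in $L^2(dx/\rho_0)$ belongs to $\cH(\rho_0)$.
\end{lem}

\begin{proof}
It suffices to show that a gradient $\nabla z\in L^2(dx/\rho_0)$ that is orthogonal to $\cH(\rho_0)$ vanishes. Such a $z$ satisfies $\div(\rho_0^{-1}\nabla z)=0$ and $\nabla z\in L^2$.

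If $N\ge3$, then $z-c\in L^{2N/(N-2)}$ for some constant $c$, and \eqref{eq:loc} shows that $z\to c$ at infinity. If $N=2$, then
$$\int_1^\infty\bigl({\rm osc}_{\,|x|=R}\,z\bigr)^2\,\frac{dR}R\lesssim\|\nabla z\|_{L^2}^2.$$
In both cases the oscillation of $z$ on $\{|x|=R\}$ tends to $0$ along a sequence $R\to\infty$. By the maximum principle, $z$ is constant.
\end{proof}

\end{document}
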